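\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\title[Calder\'on--Zygmund operators on $h^p$ without molecules]{Calder\'on--Zygmund operators on local Hardy spaces: a proof without molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Lip}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\CZOI}{\mathrm{CZOI}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bui and Ly on the boundedness of inhomogeneous Calder\'on--Zygmund operators on $h^p(\RR^n)$, $0<p\le 1$. The molecular theory used in earlier proofs is replaced by one Taylor expansion of the test function in the maximal operator. The same estimate covers the endpoint $p=n/(n+s)$ when $s$ is not an integer and the kernel is smooth of order greater than $s$.
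\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the criterion of Bui and Ly \cite{BL} for a singular integral operator to be bounded on Goldberg's local Hardy space $h^p(\RR^n)$, $0<p\le 1$. Recall from \cite{Go} that a tempered distribution $f$ lies in this space when
$$\sup_{0<t<1}\big|e^{t^2\Delta}f\big|\in L^p(\RR^n).$$

On the global space $H^p(\RR^n)$, the boundedness of a sufficiently smooth Calder\'on--Zygmund operator $T$ is decided by the identities $T^*(x^\alpha)=0$, $|\alpha|\le n(1/p-1)$. On the local space it is the regularity of such functions that matters, and not their vanishing. For $p>n/(n+1)$, Komori \cite{Ko} obtained bounds from $H^p$ to $h^p$ under a Lipschitz condition on $T^*1$, and Ding, Han and Zhu \cite{DHZ} characterized boundedness on $h^p$ for kernels with extra decay at infinity. The range $0<p\le 1$ was treated independently by Bui and Ly \cite{BL} and by Dafni, Lau, Picon and Vasconcelos \cite{DLPV1}. The latter authors use local Campanato conditions, whose necessity they proved in \cite{DLPV2}. More general kernels are considered in \cite{LV}.

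We work with the class of operators introduced in \cite{BL}.

\begin{Definition}\label{def:CZOI}
Let $M\in\NN_0$ and $0<\ve\le 1$. A linear operator $T$ with kernel $K$ belongs to $\CZOI(M,\ve)$ if
\begin{enumerate}[\upshape(i)]
\item $\|Tf\|_{L^2}\lesssim\|f\|_{L^2}$ for $f\in L^2(\RR^n)$;
\item $|K(x,y)|\lesssim |x-y|^{-n}(1+|x-y|)^{-M-\ve}$ for $x\ne y$;
\item $K(x,\cdot)$ is of class $C^M$ away from $x$, and for $|\gamma|=M$ and $|x-y|>2|y-y'|$,
$$|\partial_2^\gamma K(x,y)-\partial_2^\gamma K(x,y')|\lesssim \frac{|y-y'|^\ve}{|x-y|^{n+M+\ve}}.$$
\end{enumerate}
\end{Definition}

Here $\partial_2$ acts in the second variable. That $K$ is the kernel of $T$ means that $Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in C_0^\infty$ and almost every $x$ outside the support of $f$. By (i), (ii) and approximation, the same formula holds for compactly supported $f\in L^2$. We call $T$ bounded on $h^p$ if $\|Tf\|_{h^p}\lesssim\|f\|_{h^p}$ on the dense subspace $L^2\cap h^p$, in which case it has a unique bounded extension to $h^p$.

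For each $x_0\in\RR^n$ let $\chi_{x_0}\in C_0^\infty(B(x_0,3))$ be equal to $1$ on $B(x_0,2)$. As in \cite[Lemma 2.6]{BL}, it is understood that $\|\partial^\gamma\chi_{x_0}\|_{L^\infty}\le C_\gamma$ for every $\gamma$, uniformly in $x_0$. The Lipschitz spaces $\Lip_s$ are recalled in Section \ref{sec:lip}, and $s^*=s-\floor{s}$. The following is \cite[Theorem 1.2]{BL}.

\begin{Theorem}[Bui--Ly]\label{thm:main}
Let $T\in\CZOI(\floor{s},\ve)$, where $s\ge 0$ and $0<\ve\le 1$, and consider the condition
\begin{equation}\label{eq:cond}
\sup_{x_0\in\RR^n}\big\|T^*[(\cdot-x_0)^\alpha\chi_{x_0}]\big\|_{\Lip_s}<\infty\qquad\text{for all } |\alpha|\le\floor{s}.
\end{equation}
\begin{enumerate}[\upshape(a)]
\item If $s^*\ne 0$ and \eqref{eq:cond} is satisfied, then $T$ is bounded on $h^p(\RR^n)$ whenever
$$\frac{n}{n+\floor{s}+\min\{s^*,\ve\}}<p\le 1.$$
\item If $0<p\le 1$ and $T$ is bounded on $h^p(\RR^n)$, then \eqref{eq:cond} is satisfied with $s=n(1/p-1)$.
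\end{enumerate}
\end{Theorem}

Part (b) is a few lines of duality, and for it we keep the argument of \cite{BL}. The substance is in part (a). In \cite{BL} it is proved by showing that the image $Ta$ of an atom is a molecule with small moments, and that such molecules lie in $h^p$. The second step follows Taibleson and Weiss \cite{TW}. The molecule is cut along dyadic annuli, each piece is projected onto polynomials by means of dual bases, the projections are summed by parts, and three families of atoms or approximate atoms are estimated. The sufficiency proofs in \cite{DHZ,DLPV1,LV} also rest on molecular theorems, as does the recent work \cite{Lau} on twisted Hardy spaces.

In the proof below $Ta$ is not decomposed. Suppose that $a$ is centred at the origin, and let $\psi=\phi_t(x-\cdot)$ be a compactly supported test function from the maximal operator. If $t\le|x|$, then $\psi$ sees only the tail of $Ta$. If $|x|<t<1$, then $\psi$ is supported where $\chi_0=1$. Writing $P$ for its Taylor polynomial at the origin, we therefore have
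\begin{equation}\label{eq:idea}
\ip{Ta,\psi}=\ip{a,T^*(P\chi_0)}+\ip{Ta,(\psi-P)\chi_0}.
\end{equation}
The first term is controlled by \eqref{eq:cond}, and the second by the size of $Ta$. This gives a pointwise bound for the maximal function of $Ta$, and part (a) follows by integrating it. From the theory of $h^p$, part (a) needs only the classical maximal and atomic descriptions. It uses no molecules, no approximate atoms and no duality.

The closest earlier argument that we know is that of Cruz-Uribe, Moen and Nguyen \cite[Lemma 7.2]{CMN} for global Hardy spaces. They bound the maximal function of $Ta$ pointwise, by Taylor's formula and a weighted $L^1$ estimate, under the assumption that the moments of $Ta$ vanish. We follow that scheme. Its prototype for convolution operators is in \cite[Chapter III]{Stein}, and Taylor expansions of the test function are applied to compactly supported functions with small moments in \cite[Lemma 2.4]{BL} and \cite[Proposition 3.3]{DLPV1}. What we add is the observation that, through \eqref{eq:idea}, condition \eqref{eq:cond} can take the place of the vanishing moments in this scheme, with no error from the cutoff.

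Section \ref{sec:prelim} collects the standard facts that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and in Section \ref{sec:app} the same estimate is applied at the endpoint $p=n/(n+s)$.

\medskip
\textbf{Notation:}
We write $\NN_0=\{0,1,2,\dots\}$, $\floor{s}$ for the integer part of $s$, and $B(x,r)$ for the open ball with centre $x$ and radius $r$. The pairing $\ip{f,g}=\int fg$ is bilinear, and $T^*$ is defined on $L^2$ by $\ip{Tf,g}=\ip{f,T^*g}$. (Using the Hilbert space adjoint in \eqref{eq:cond} amounts to conjugating the cutoffs.) Constants implied by $\lesssim$ may depend on $n$, the exponents, the operator and the fixed bump functions, but never on an atom or its ball.

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new, and nothing in it involves the kernel of $T$ or condition \eqref{eq:cond}.

\subsection{Maximal and atomic characterizations of local Hardy spaces}\label{sec:hardy}

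Fix a nonnegative $\phi\in C_0^\infty(B(0,\frac12))$ with $\int\phi=1$, and put
$$\phi_t(x)=t^{-n}\phi(x/t),\qquad \MM f=\sup_{0<t<1}|\phi_t*f|.$$
By \cite[Theorem 1]{Go}, replacing the heat kernel by $\phi$ gives the same space $h^p$ and an equivalent quasi-norm, so we take $\|f\|_{h^p}=\|\MM f\|_{L^p}$. The operator $\MM$ is bounded on $L^2$, being dominated by a multiple of the Hardy--Littlewood maximal operator.

It is convenient to normalize atoms independently of $p$.

\begin{Definition}[Atoms]
An $M$-atom on $B(x_0,r)$ is a measurable function $a$ that vanishes outside this ball, satisfies $|a|\le 1$ and, if $r<1$, has $\int x^\alpha a(x)\,dx=0$ for all $|\alpha|\le M$.
\end{Definition}

The atomic decomposition (\cite[Lemma 5]{Go}; see also \cite{Tang}) then reads as follows. If $M\in\NN_0$ and $\frac{n}{n+M+1}<p\le 1$, every $f\in h^p$ can be written as
\begin{equation}\label{eq:atomic}
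f=\sum_j\lambda_ja_j,\qquad \sum_j|\lambda_j|^pr_j^n\lesssim\|f\|_{h^p}^p,
\end{equation}
where $a_j$ is an $M$-atom on a ball of radius $r_j$, and the series converges in $h^p$ and in $\Sch'$.

Cancellation will be used only through Taylor's formula, in the following form.

\begin{Lemma}\label{lem:taylor}
Let $0<\theta\le 1$ and $0<R\le\infty$. Suppose that $F\in C^M(B(0,R))$ satisfies $|\partial^\gamma F(y)-\partial^\gamma F(0)|\le A|y|^\theta$ for $|\gamma|=M$, and let $P$ be its Taylor polynomial of degree $M$ at $0$. Then
\begin{equation}\label{eq:taylor}
|F(y)-P(y)|\lesssim A|y|^{M+\theta},\qquad |y|<R.
\end{equation}
If $a$ is an $M$-atom on $B(0,r)$ with $r<1$ and $r\le R$, then
\begin{equation}\label{eq:pair}
|\ip{a,F}|\lesssim A\,r^{n+M+\theta}.
\end{equation}
\end{Lemma}

\begin{proof}
The derivatives of $F-P$ of order at most $M$ vanish at $0$, and those of order $M$ are bounded by $A|y|^\theta$. Integrating $M$ times along rays gives \eqref{eq:taylor}. Since $\ip{a,F}=\ip{a,F-P}$, \eqref{eq:pair} follows.
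\end{proof}

Any proof by atoms needs a limiting argument, since uniform bounds on atoms do not suffice for an arbitrary linear operator \cite{Bo}. For operators bounded on $L^2$ this step is well known and often left implicit. We include it for completeness, using the familiar device of mollifying the atoms (compare \cite{YZ}).

\begin{Lemma}\label{lem:ext}
Let $\frac{n}{n+M+1}<p\le 1$ and let $T$ be a bounded linear operator on $L^2$. If $\|Ta\|_{h^p}^p\lesssim r^n$ for every $M$-atom $a$ on a ball of radius $r>0$, then $T$ is bounded on $h^p$.
\end{Lemma}

\begin{proof}
Let $0<\delta<1$, let $a$ be an $M$-atom on $B(x_0,r)$, and put $\rho=r+\delta$. Then $\phi_\delta*a$ vanishes outside $B(x_0,\rho)$, inherits the moment conditions of $a$, and satisfies
$$|\phi_\delta*a|\lesssim(r/\rho)^{n+M+1}\le(r/\rho)^{n/p}.$$
The first inequality is trivial if $r\ge\delta$, and follows from \eqref{eq:pair} with $\theta=1$ and $A=C\delta^{-n-M-1}$ if $r<\delta$. So for $f\in L^2\cap h^p$, convolving \eqref{eq:atomic} with $\phi_\delta$ gives $\phi_\delta*f=\sum_j\mu_jb_j$ pointwise, where the $b_j$ are $M$-atoms with radii $\rho_j\ge\delta$ and $\sum_j|\mu_j|^p\rho_j^n\lesssim\|f\|_{h^p}^p$ uniformly in $\delta$. This series converges in $L^2$, because $\sum_j|\mu_j|\rho_j^{n/2}\le\delta^{n/2-n/p}\sum_j|\mu_j|\rho_j^{n/p}<\infty$. Hence $\MM T(\phi_\delta*f)\le\sum_j|\mu_j|\MM Tb_j$, and so $\|T(\phi_\delta*f)\|_{h^p}\lesssim\|f\|_{h^p}$. Finally $T(\phi_{1/k}*f)\to Tf$ in $L^2$, so $\MM Tf\le\liminf_k\MM T(\phi_{1/k}*f)$, and Fatou's lemma applies.
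\end{proof}

\subsection{Lipschitz spaces and duality}\label{sec:lip}

If $s>0$ is not an integer, $\Lip_s$ is the space of $F\in C^{\floor{s}}(\RR^n)$ with finite norm
$$\|F\|_{\Lip_s}=\max_{|\gamma|\le\floor{s}}\|\partial^\gamma F\|_{L^\infty}+\max_{|\gamma|=\floor{s}}\,\sup_{x\ne y}\frac{|\partial^\gamma F(x)-\partial^\gamma F(y)|}{|x-y|^{s^*}}.$$
Part (a) uses only this definition, and the rest of this subsection is for part (b).

If $s$ is a positive integer, $\Lip_s$ is the Zygmund space: the derivatives of order at most $s-1$ are bounded and continuous, and each derivative $G$ of order $s-1$ satisfies $|G(x+h)-2G(x)+G(x-h)|\le C|h|$. This is the space described by the Littlewood--Paley norm and the duality statement in \cite[Section 2.2]{BL}. Finally $\Lip_0=\bmo$, the space of $F\in\mathrm{BMO}$ for which $|F|$ has bounded averages over balls of radius at least $1$. In every case $\|F\|_{\Lip_s}\lesssim\max_{|\gamma|\le\floor{s}+1}\|\partial^\gamma F\|_{L^\infty}$.

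Let $0<p\le 1$ and $s=n(1/p-1)$. The space $h^p$ contains $\Sch$ densely and embeds continuously in $\Sch'$, and its dual is $\Lip_s$ \cite[Corollary 1 and Theorem 5]{Go}. That is, for $g\in\Sch'$,
\begin{equation}\label{eq:dual}
\|g\|_{\Lip_s}\sim\sup\big\{|\ip{f,g}|: f\in\Sch,\ \|f\|_{h^p}\le 1\big\},
\end{equation}
each side being finite when the other is. By density, $|\ip{f,g}|\lesssim\|f\|_{h^p}\|g\|_{\Lip_s}$ for $f\in h^p$ and $g\in\Sch$.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Part (a):}
Put $M=\floor{s}$. The assumptions on $s$ and $p$ allow us to fix $\sigma$ with
$$M<\sigma<\min\{s,M+\ve\}\qquad\text{and}\qquad(n+\sigma)p>n.$$
Let $a$ be an $M$-atom on $B(x_0,r)$. By Lemma \ref{lem:ext} it suffices to show that $\|\MM Ta\|_{L^p}^p\lesssim r^n$. The hypotheses are invariant under translation, so we take $x_0=0$ and write $\chi=\chi_0$.

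We start from the usual size estimates
\begin{equation}\label{eq:size}
\|Ta\|_{L^2}\lesssim r^{n/2},\qquad |Ta(z)|\lesssim\Big(\frac{r}{|z|}\Big)^{n+M+\ve}\quad\text{for a.e. } |z|>2r.
\end{equation}
The first comes from Definition \ref{def:CZOI} (i). For the second, write $Ta(z)=\ip{a,K(z,\cdot)}$. If $r\ge 1$, use (ii). If $r<1$, use \eqref{eq:pair}, which by (iii) applies with $R=r$, $\theta=\ve$ and $A=C|z|^{-n-M-\ve}$. Since $\sigma<M+\ve$, the Cauchy--Schwarz inequality on $|z|\le 2r$ and the pointwise bound on $|z|>2r$ give
\begin{equation}\label{eq:weight}
\int_{\RR^n}|Ta(z)|\,|z|^\sigma\,dz\lesssim r^{n+\sigma}.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\MM Ta(x)\lesssim\Big(\frac{r}{|x|}\Big)^{n+\sigma},\qquad |x|>4r.
\end{equation}
Fix such an $x$ and $0<t<1$. Then $\phi_t*Ta(x)=\ip{Ta,\psi}$, where $\psi=\phi_t(x-\cdot)$ is supported in $B(x,t/2)$.

\smallskip
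\underline{Case 1:} $t\le|x|$.
On the support of $\psi$ we have $|z|>|x|/2>2r$. As $\|\psi\|_{L^1}=1$, \eqref{eq:size} gives $|\ip{Ta,\psi}|\lesssim(r/|x|)^{n+M+\ve}\le(r/|x|)^{n+\sigma}$.

\smallskip
\underline{Case 2:} $t>|x|$.
Now $r<|x|<t<1$, so $\psi$ is supported in $B(0,2)$ and $\psi=\psi\chi$. Let $P$ be the Taylor polynomial of $\psi$ of degree $M$ at $0$. Its coefficients are $O(t^{-n-M})$, so \eqref{eq:cond} gives
$$\|T^*(P\chi)\|_{\Lip_s}\lesssim t^{-n-M}.$$
The derivatives of $\phi$ of order $M$ are H\"older continuous on $\RR^n$ with exponent $\sigma-M\in(0,1)$. By scaling and \eqref{eq:taylor},
$$|\psi(z)-P(z)|\lesssim t^{-n-\sigma}|z|^\sigma,\qquad z\in\RR^n.$$
We split $\psi=P\chi+(\psi-P)\chi$, and apply \eqref{eq:pair} with $\theta=s^*$ to the first term below and \eqref{eq:weight} to the second:
\begin{equation}\label{eq:key}
|\ip{Ta,\psi}|\le|\ip{a,T^*(P\chi)}|+|\ip{Ta,(\psi-P)\chi}|
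\lesssim\frac{r^{n+s}}{t^{n+M}}+\frac{r^{n+\sigma}}{t^{n+\sigma}}.
\end{equation}
Since $M<\sigma<s$ and $r<|x|<t<1$, both fractions are at most $(r/|x|)^{n+\sigma}$. This proves \eqref{eq:claim}.

\smallskip
On $B(0,4r)$ we use H\"older's inequality and the $L^2$ boundedness of $\MM$, and elsewhere we use \eqref{eq:claim}. As $(n+\sigma)p>n$, we obtain
$$\|\MM Ta\|_{L^p}^p\lesssim r^{n(1-p/2)}\|Ta\|_{L^2}^p+\int_{|x|>4r}\Big(\frac{r}{|x|}\Big)^{(n+\sigma)p}dx\lesssim r^n,$$
which proves part (a).

\bigskip
{\it Part (b):}
Let $s=n(1/p-1)$ and $g=(\cdot-x_0)^\alpha\chi_{x_0}$ with $|\alpha|\le\floor{s}$. The function $g\in C_0^\infty$ and each of its derivatives are bounded uniformly in $x_0$, so $\|g\|_{\Lip_s}\lesssim 1$. For $f\in\Sch$ it follows that
$$|\ip{f,T^*g}|=|\ip{Tf,g}|\lesssim\|Tf\|_{h^p}\|g\|_{\Lip_s}\lesssim\|f\|_{h^p}.$$
By \eqref{eq:dual}, $\|T^*g\|_{\Lip_s}\lesssim 1$ uniformly in $x_0$, which is \eqref{eq:cond}.
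\end{proof}

\section{An application}\label{sec:app}

The two parts of Theorem \ref{thm:main} do not quite meet: (a) requires $s>n(1/p-1)$, whereas (b) gives $s=n(1/p-1)$. When $n(1/p-1)$ is not an integer, the gap is closed by keeping the two terms of \eqref{eq:key} apart. Criteria that are both necessary and sufficient were obtained earlier by means of molecules, in terms of $T^*1$ for $n/(n+1)<p<1$ in \cite{DHZ}, and in terms of Campanato conditions for $0<p\le 1$ in \cite{DLPV2}. The following is the counterpart for condition \eqref{eq:cond}.

\begin{Theorem}\label{thm:endpoint}
Let $0<p<1$ and $s=n(1/p-1)$. Suppose that $T\in\CZOI(\floor{s},\ve)$ with $0<s^*<\ve\le 1$. Then $T$ is bounded on $h^p(\RR^n)$ if and only if \eqref{eq:cond} holds.
\end{Theorem}

\begin{proof}
Necessity is Theorem \ref{thm:main} (b). For sufficiency, put $M=\floor{s}$ and this time choose $s<\sigma<M+\ve$. In Section \ref{sec:proof}, the estimates \eqref{eq:size}, \eqref{eq:weight} and \eqref{eq:key}, and the bound in Case 1, require of $\sigma$ only that $M<\sigma<M+\ve$. Case 2 occurs only when $|x|<1$. So for an $M$-atom $a$ on $B(0,r)$,
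$$\MM Ta(x)\lesssim\Big(\frac{r}{|x|}\Big)^{n+\sigma}+\frac{r^{n+s}}{|x|^{n+M}}\,\mathbf{1}_{\{|x|<1\}},\qquad |x|>4r.$$
Because $(n+M)p<n=(n+s)p<(n+\sigma)p$, the $p$th power of each term has integral $O(r^n)$ over $|x|>4r$. The integral over $B(0,4r)$ is estimated as before, and Lemma \ref{lem:ext} finishes the proof.
\end{proof}

\end{document}
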